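\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,algorithm,algorithmic,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Og}{\Omega\cdot\nabla}
\newcommand{\On}{\Omega\cdot n}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\Var}{\operatorname{Var}}

\title{Accelerated Random Source Iteration: Mitigating the Ray Effect Uniformly in the Optical Thickness}
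\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random source iteration mitigates the ray effect by drawing new ordinates at every step, but it converges arbitrarily slowly in optically thick media. Fu, Li and Tang asked whether it can be coupled with diffusion synthetic acceleration. The direct coupling amplifies the noise and is unstable. We give a stable coupling for the three-dimensional radiative transport equation with anisotropic scattering. For isotropic scattering one step needs four sweeps and one diffusion solve. The mean of the iteration has no angular discretization error. In media made of finitely many materials with smooth disjoint interfaces, we prove that the iteration is ergodic and contracts in mean square, at a rate independent of the optical thicknesses, of their ratios and of the absorption. For homogeneous thick bodies in a thin background, $N$ sweeps give the particle density with $L^2$ error $O(N^{-1/2})$, with the same uniformity and for any square integrable inflow. For one material with merely measurable cross sections and vacuum inflow, the error is $O(N^{-3/4+\eta})$ for every $\eta>0$, uniformly in the Knudsen number.
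\end{abstract}

\section{Introduction}

The radiative transport equation (RTE) describes particles that stream through a medium, scatter and are absorbed. On a bounded convex domain $\D\subset\R^3$ with $C^2$ boundary and outer normal $n$, its steady form is
\begin{subequations}\label{rte}
\begin{align}
&\Og\psi+\Sigma_T\psi=\Sigma_S\phi+Q, && x\in\D,\ \Omega\in\Sp,\label{rte-a}\\
&\psi=\psi^-, && x\in\partial\D,\ \On<0,\label{rte-b}\\
&\phi=\K\psi:=\int_{\Sp}K(\Omega\cdot\Omega')\psi(x,\Omega')\,d\Omega'.\label{rte-c}
\end{align}
\end{subequations}
The measure $d\Omega$ has total mass one, and $\av{\cdot}$ denotes the integral over $\Sp$. The total, scattering and absorption cross sections are $\Sigma_T$, $\Sigma_S$ and $\Sigma_A=\Sigma_T-\Sigma_S$. The main quantity of interest is the particle density $\rho=\av\psi$. Solving \eqref{rte-a}--\eqref{rte-b} for a given $\phi$ and one direction $\Omega$ is called a sweep.

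Solvers based on sweeps face two classical difficulties. The first appears in optically thin regions. The discrete ordinates method restricts $\Omega$ to a fixed finite set, and these directions leave a visible pattern in the density, the ray effect \cite{Lathrop}. The second appears in thick regions. Source iteration (SI) alternates between the sweeps and \eqref{rte-c}. When $\Sigma_T\sim1/\eps$ and $\Sigma_A\lesssim\eps$, it needs of the order of $\eps^{-2}$ steps. The usual remedy is diffusion synthetic acceleration (DSA) \cite{Alcouffe,AL}. With $\psi^{(n)}$ the sweep of $\phi^{(n-1)}$, it sets
\begin{equation}\label{dsa}
\phi^{(n)}=\K\psi^{(n)}+\theta f^{(n)},\qquad
-\nabla\cdot(D\nabla f^{(n)})+\Sigma_Af^{(n)}=\Sigma_S\av{\psi^{(n)}-\phi^{(n-1)}},
\end{equation}
where $D$ is the diffusion coefficient and $\theta\in(0,1]$. In applications both difficulties often occur in the same problem.

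Fu, Li and Tang \cite{FLT} addressed the first difficulty with the random source iteration (RSI), which draws a few new ordinates at each step. They showed that its mean is the SI iterate. Their variance bound contains the factor $(1-\|\Sigma_S/\Sigma_T\|_\infty^2)^{-1}$, and their ergodicity theorem assumes $\alpha\le K\le\beta$ with $(\beta/\alpha)\|\Sigma_S/\Sigma_T\|_\infty<1$. They left open how to couple RSI with DSA in order to treat thick media. The obstacle is that the diffusion solve multiplies a smooth residual by about $\eps^{-2}$, and it does the same to the sampling noise.

In this paper we answer that question with an accelerated random source iteration (ARSI). The ordinates are drawn in small groups that integrate quadratic polynomials exactly, and the residual is sampled in conservative form. The noise produced by one step is then bounded by the energy that the same step dissipates, with a constant that does not depend on the medium. We combine this fact with three estimates:
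\begin{itemize}
\item a coercivity estimate that is uniform from near-voids to opaque bodies;
\item a duality argument that gives $L^2$ accuracy despite boundary and interface layers;
\item an angular regularity estimate for measurable cross sections.
\end{itemize}

The gain in complexity is as follows. RSI has the mean of SI, so each of its samples inherits the iteration count $\eps^{-2}$. In the setting of Theorem \ref{thm:L2}, ARSI reaches accuracy $\delta$ with $O(\delta^{-2})$ sweeps in total, independently of $\eps$. These can be arranged in $O(\log\delta^{-1})$ steps, each consisting of parallel sweeps and one diffusion solve. In the setting of Theorem \ref{thm:34}, the number of sweeps falls to $O(\delta^{-4/3-\eta})$, below the Monte Carlo count.

Several earlier works are close to ours. Rotated quadratures are used against the ray effect in \cite{Tencer,CFKK}, and the random ray method \cite{Tramm} resamples its rays at every iteration. The random ordinate method \cite{ROM} solves the discrete ordinates system for a stratified random quadrature. Its rigorous analysis \cite{ROM2} concerns slabs with $\|\Sigma_S/\Sigma_T\|_\infty<1$ and with grazing directions removed. Monte Carlo transport has been coupled to low-order equations in \cite{WKKP,KL,Pozulp}. The stability analysis in \cite{KL} assumes infinitely many particles, and \cite{Pozulp} reduces the variance by sampling the deviation from isotropy, an idea we also use. For deterministic DSA, Schlottbom \cite{Sch} proved a uniform rate in heterogeneous slabs; our norm extends the one used there. Calloo et al.\ \cite{CEMP} treated discontinuous Galerkin schemes with constant coefficients and thick cells. In several dimensions DSA can degrade at material discontinuities \cite{WWM}. Randomly rotated simplex rules are due to Genz and Monahan \cite{GM}, and the averaging of stochastic iterates is classical \cite{PJ}. We know of no earlier convergence theorem for a transport iteration with random ordinates that is uniform in the optical thickness.

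Section \ref{sec:method} describes the method and states the results. Section \ref{sec:proof} contains the proofs, and Section \ref{sec:conc} discusses their scope.

\section{ARSI method and its properties}\label{sec:method}

\subsection{The ARSI method}

The cross sections are bounded and measurable, with $\operatorname{ess\,inf}\Sigma_T>0$ and $0\le\Sigma_S\le\Sigma_T$. Pure scattering is allowed. The data satisfy $Q\in L^2(\D)$ and
\[
\|\psi^-\|_-^2:=\int_{\partial\D}\av{(\On)_-|\psi^-|^2}<\infty .
\]
The kernel satisfies $K\ge0$, $\K1=1$ and $\chi:=\int_{\Sp}(K(\Omega\cdot\Omega')-1)^2d\Omega'<\infty$. Let $g$ be the norm of $\K$ on functions with zero mean, and let $\bar\mu$ be the mean cosine, so that $\K\Omega=\bar\mu\Omega$. The Legendre coefficients of $K$ of positive degree lie in $(-1,1)$ and tend to zero. Hence $|\bar\mu|\le g<1$. Put
\[
\Sigma_{tr}=\Sigma_A+(1-\bar\mu)\Sigma_S,\qquad D=\frac1{3\Sigma_{tr}},\qquad
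a(u,w)=\int_\D(D\nabla u\cdot\nabla w+\Sigma_Auw)+\frac12\int_{\partial\D}uw .
\]
Note that $(1-g)\Sigma_T\le\Sigma_{tr}\le2\Sigma_T$. The form $a$ on $H^1(\D)$ belongs to the diffusion operator with Marshak's boundary condition, which we also impose in \eqref{dsa}.

We write $\cP[F]$ or $\cP F$ for the integral of $F$ against a probability measure $\cP$ on $\Sp$. We call $\cP$ \emph{balanced} if
\begin{equation}\label{bal}
\cP[\Omega]=0,\qquad \cP[\Omega\otimes\Omega]=\tfrac13\,\mathrm{Id}.
\end{equation}
The uniform measure $\av\cdot$ is balanced. ARSI uses a random quadrature
\[
\I=\frac1G\sum_{j=1}^G\I^j,\qquad \I^1,\dots,\I^G\ \text{independent and balanced},\qquad \E\,\I=\av{\cdot}.
\]
We have two examples in mind.
\begin{itemize}
\item[(T)] Each $\I^j$ gives weight $1/4$ to the vertices of a uniformly rotated regular tetrahedron. There are $4G$ ordinates.
\item[(S)] Consider the group of $12$ rotations generated by cyclic permutations of the coordinates and by sign changes of two coordinates. Divide a polygonal fundamental domain into cells $V_1,\dots,V_G$ of equal area and diameter $O(G^{-1/2})$. Then $\I^j$ gives equal weights to the orbit of a uniform point of $V_j$. There are $12G$ ordinates.
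\end{itemize}

\begin{algorithm}[H]
\caption{Accelerated Random Source Iteration}
\begin{algorithmic}[1]
\STATE Set $\tphi^{(0)}=0$.
\FOR{$n=1,2,\dots$}
\STATE Draw an independent copy $\I_n$ of $\I$. Write $\varphi=\tphi^{(n-1)}$.
\STATE For each ordinate of $\I_n$, compute the sweep $\tpsi^{(n)}$ of $\varphi$.
\STATE Find $f\in H^1(\D)$ with $a(f,w)=\int_\D\Sigma_S\,\I_n[\tpsi^{(n)}-\varphi]\,w$ for all $w\in H^1(\D)$.
\STATE Update $\tphi^{(n)}$ by \eqref{update}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The update is
\begin{equation}\label{update}
\tphi^{(n)}(\Omega)=\av\varphi+\I_n[\tpsi^{(n)}-\varphi]
+\I_n\big[(K(\Omega\cdot\Omega')-1)(\tpsi^{(n)}(\Omega')-\av\varphi)\big]+\theta f,
\end{equation}
where the second quadrature acts on $\Omega'$. One therefore stores one function of $x$ per ordinate, and one more. If $K$ is a polynomial, finitely many angular moments suffice. We always assume one of the following choices of parameters:
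\begin{itemize}
\item[(P1)] $K\equiv1$, $\theta=1$, and $G\ge1$ is arbitrary;
\item[(P2)] $\theta=\dfrac{1-g^2}{2(1-\bar\mu)}\in(0,1)$ and $G\ge\dfrac{4(2+\chi)}{1-g^2}$.
\end{itemize}
Neither choice involves the cross sections. Under (P1) and (T) with $G=1$, ARSI is ordinary DSA with four ordinates that are rotated at random before every step.

The density is estimated by $\tilde\rho^{(n)}=\I_n\tpsi^{(n)}+u$, where $u\in H^1(\D)$ solves
\begin{equation}\label{out}
a(u,w)=\int_\D\Sigma_S\Big(\I_n[\tpsi^{(n)}-\varphi]\,w+3D\,\I_n[\Omega(\bar\mu\tpsi^{(n)}-\varphi)]\cdot\nabla w\Big),\qquad w\in H^1(\D).
\end{equation}
This is the classical $P_1$ correction \cite{AL}. It is not fed back into the iteration, and an average of the $\tilde\rho^{(n)}$ needs only one solve of \eqref{out}. Under (P1) we simply have $\tilde\rho^{(n)}=\tphi^{(n)}$.

\begin{remark}
Some constraint on the ordinates is necessary. Take a periodic medium with $K\equiv1$, $\Sigma_T=\Sigma_S=1/\eps$ and $\theta=1$, and use any quadrature $\I$. One step multiplies the error mode $e^{ik\cdot x}$, $k\ne0$, by
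\[
1-\Big(1+\frac3{\eps^2|k|^2}\Big)\I\Big[\frac{i\eps k\cdot\Omega}{1+i\eps k\cdot\Omega}\Big]
=-\frac{3i\,k\cdot\I[\Omega]}{\eps|k|^2}+O(1).
\]
If a fixed number of ordinates are drawn independently, as in RSI, then $\I[\Omega]$ does not vanish almost surely. For a suitable $k$, the second moment then grows by a factor of order $\eps^{-2}$ at every step.
\end{remark}

\subsection{Main theoretical results}

We prove four properties of ARSI.
\begin{enumerate}
\item It is unbiased with respect to DSA with exact angular integration, and it is stable in every medium.
\item In multiscale media its contraction rate and its variance are bounded uniformly.
\item Its averaged density is uniformly accurate in $L^2$.
\item With stratified ordinates it converges faster than the Monte Carlo method.
\end{enumerate}

We first fix the notation. Let $\cH$ be the space of functions of $(x,\Omega)$ with $\|\varphi\|_S^2:=\int_\D\Sigma_S\av{\varphi^2}<\infty$. Under (P1) we keep only the functions that do not depend on $\Omega$. We equip $\cH$ with the norm
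\begin{equation}\label{norm}
\|\varphi\|_*^2=\min_{v\in H^1(\D)}\big\{\|\varphi-v\|_S^2+\theta^{-1}a(v,v)\big\}.
\end{equation}
It is a Hilbert norm, equivalent to $\|\cdot\|_S$ with constants that depend on the medium. One step of ARSI is a random affine map $\Phi$, and $\Phi(\varphi)$ is defined almost surely for each $\varphi\in\cH$ because $\E\,\I=\av\cdot$. Let $\M$ be its linear part, that is, the step with $Q=0$ and $\psi^-=0$. Let $\bar\M$ be the linear part of \eqref{dsa}.

\begin{theorem}[unbiasedness and stability in every medium]\label{thm:stab}
The mean $\E\tphi^{(n)}$ is the $n$th iterate of \eqref{dsa} started from zero. Moreover, for every $e\in\cH$,
\[
\|e\|_*^2-\E\|\M e\|_*^2\ \ge\ \frac{1-g^2}{10}\big(\|e\|_*^2-\|\bar\M e\|_*^2\big)\ \ge\ 0 .
\]
\end{theorem}

Thus, whatever the cross sections are, the random step achieves a fixed fraction of the decrease achieved with infinitely many ordinates. For a uniform rate we use the following class of media.

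\medskip\noindent\textbf{Assumption (M).} Finitely many disjoint, closed, connected $C^2$ surfaces inside $\D$, called interfaces, cut it into connected open sets, called materials. The material next to $\partial\D$ is $\D_0$. There is $\kappa\ge1$ such that each material $U$ is designated either
\[
\text{\emph{thin}, with }\Sigma_T\le\kappa\text{ on }U,\qquad\text{or \emph{thick}, with }\kappa^{-1}\le\eps_U\Sigma_T\le\kappa\text{ on }U\text{ for some }\eps_U\in(0,1].
\]
No interface separates two thin materials; such an interface can be deleted.

\medskip
From now on, $C$ and $\lambda\in(0,1)$ depend only on $\D$, the interfaces, $\kappa$ and $K$. They do not depend on the numbers $\eps_U$, on $\inf\Sigma_T$, on $\Sigma_S$, on $G$ or on the data. Cross sections that are constant on each material always satisfy (M) with $\kappa=1$, after deleting interfaces if necessary. For such media the constants depend only on the geometry and the kernel.

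\begin{theorem}[uniform ergodicity]\label{thm:erg}
Assume (M). Then $\E\|\M e\|_*^2\le\lambda^2\|e\|_*^2$ for all $e\in\cH$, and \eqref{rte} has a unique solution in $L^2$. Moreover:
\begin{enumerate}
\item The Markov chain $\tphi^{(n)}$ has a unique invariant law with finite second moment. Its mean is the exact $\phi$. The law of $\tphi^{(n)}$ converges to it at rate $\lambda^n$ in the Wasserstein-2 distance of $\|\cdot\|_*$.
\item Let $\cB=\|\psi^-\|_-^2+\int_\D Q^2/(1+\Sigma_T)+|\int_\D Q\rho|$ and $\bar\phi_n=\frac1n\sum_{k=n}^{2n-1}\tphi^{(k)}$. Then
\[
\E\|\tphi^{(n)}-\phi\|_*^2\le C\Big(\lambda^{2n}+\frac1G\Big)\cB,\qquad
\E\|\bar\phi_n-\phi\|_*^2\le C\Big(\lambda^{2n}+\frac1{nG}\Big)\cB .
\]
\end{enumerate}
\end{theorem}

In a thick material, an error that is small in $\|\cdot\|_*$ can be larger by a factor $\eps_U^{-1/2}$ in $L^2$. The next theorem shows that the density does not suffer this loss. Here $\|\cdot\|_2$ is the unweighted $L^2$ norm.

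\begin{theorem}[uniform accuracy of the density]\label{thm:L2}
Assume (M). Suppose that either there is no interface, or $\D_0$ is thin and borders every interface. Suppose also that $\Sigma_T$ and $\Sigma_S$ are constant on each thick material. Put
\[
\bar\rho_n=\frac1n\sum_{k=n+1}^{2n}\tilde\rho^{(k)},\qquad \cB_0=\|\psi^-\|_-^2+\int_\D(1+\Sigma_T)Q^2 .
\]
Then
\[
\|\E\bar\rho_n-\rho\|_2^2\le C\lambda^{2n}\cB_0,\qquad
\E\|\bar\rho_n-\rho\|_2^2\le C\Big(\lambda^{2n}+\frac1{nG}\Big)\cB_0 .
\]
\end{theorem}

With the rule (T) the total number of sweeps is $N=8nG$. The root mean square error is at most $C\sqrt{\cB_0/N}$ once $n\ge C\log G$. The quantity $\cB_0$ stays bounded in the usual scaling, where $Q=O(1)$ in the background and $Q=O(\eps_U)$ in the thick bodies. The inflow may be anisotropic and discontinuous. For a single thick material with $\psi^-=0$ and $Q=\eps q$, the error is $O(\sqrt{\eps/N})$, so it even vanishes in the diffusion limit.

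\begin{theorem}[uniform order $3/4$]\label{thm:34}
Let $\Sigma_T$ and $\Sigma_S$ be measurable with $\kappa^{-1}\le\eps\Sigma_T\le\kappa$ on $\D$, where $\eps\in(0,1]$. Let $\psi^-=0$ and $Q=\eps q$ with $q\in L^2(\D)$. Assume that $K$ is Lipschitz and use the rule (S). Then for every $s\in(0,\frac12)$,
\[
\E\|\I_n\tpsi^{(n)}-\rho\|_2^2\le C_s\big(\lambda^{2n}+G^{-1-s}\big)\|q\|_2^2 ,
\]
where $C_s$ depends only on $s$, $\D$, $\kappa$ and $K$.
\end{theorem}

Taking $n=\lceil\log G/\log(1/\lambda)\rceil$ and $N=12nG$ gives the error $C_\eta N^{-3/4+\eta}\|q\|_2$ for every $\eta>0$ and all $\eps\in(0,1]$.

\section{Proof of the Theorems}\label{sec:proof}

\subsection{Notations and a priori estimates}

We write $\|u\|_U$ for the norm of $L^2(U\times\Sp)$, and
\[
\|u\|_A^2=\int_\D\Sigma_A\av{u^2},\qquad\|u\|_\partial^2=\int_{\partial\D}\av{|\On|u^2},\qquad u_\perp=u-\av u .
\]
Throughout, $\varphi$ is an arbitrary element of $\cH$ and $\Psi$ is its sweep, taken in almost every direction:
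\begin{equation}\label{sweep}
\Og\Psi+\Sigma_A\Psi+\Sigma_S(\Psi-\varphi)=Q,\qquad\Psi=\psi^-\ \text{on the inflow boundary}.
\end{equation}
Multiplying by $2\Psi$ and integrating along the chords of $\D$ gives, for almost every $\Omega$,
\begin{equation}\label{green}
\int_{\partial\D}(\On)\Psi^2+2\int_\D\Sigma_A\Psi^2+2\int_\D\Sigma_S(\Psi-\varphi)\Psi=2\int_\D Q\Psi .
\end{equation}
The central quantity is
\begin{equation}\label{energy}
\cE(\varphi)=\|\Psi-\varphi\|_S^2+\|\Psi_\perp\|_S^2+\|\Psi\|_A^2+\|\Psi\|_\partial^2+\int_\D\frac{Q^2}{1+\Sigma_T}.
\end{equation}
We write $\cE_0$ for this functional when $Q=0$ and $\psi^-=0$. By linearity of the sweep, $\cE(\varphi+e)\le2\cE(\varphi)+2\cE_0(e)$. Equation \eqref{sweep} gives $(\Og\Psi-Q)^2/\Sigma_T\le\Sigma_S(\Psi-\varphi)^2+\Sigma_A\Psi^2$, and therefore
\begin{equation}\label{basic}
\int_\D\Sigma_T\av{\Psi_\perp^2}+\int_\D\frac{\av{(\Og\Psi-Q)^2}}{\Sigma_T}+\int_\D\frac{\av{(\Og\Psi)^2}}{1+\Sigma_T}\le4\,\cE(\varphi).
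\end{equation}

For a random element $X$ of a Hilbert space, let $\Var X=\E\|X-\E X\|^2$. Suppose that $X_\cP$ depends affinely on $\cP$, and that $\|X_\cP\|^2\le\cP\beta$ for balanced $\cP$, with a fixed function $\beta\ge0$ on $\Sp$. Independence of the $\I^j$ gives
\begin{equation}\label{var}
\Var X_\I\le G^{-2}\sum_j\E\,\I^j\beta=\av\beta/G .
\end{equation}

\begin{lemma}\label{lem:norm}
For $h\in\cH$, let $f_h\in H^1(\D)$ solve $a(f_h,w)=(h,w)_S$ for all $w\in H^1(\D)$. Then
\begin{align}
\|h+\theta f_h\|_*^2&=\|h\|_S^2+\theta a(f_h,f_h),\label{id1}\\
\|\varphi+h+\theta f_h\|_*^2&=\|\varphi\|_*^2-\|\varphi\|_S^2+\|\varphi+h\|_S^2+\theta a(f_h,f_h).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The minimizer $v_\varphi$ in \eqref{norm} is characterized by $(\varphi-v_\varphi,w)_S=\theta^{-1}a(v_\varphi,w)$ for all $w$. Hence $(\varphi,\varphi')_*=(\varphi,\varphi'-v_{\varphi'})_S$. For $\varphi'=h+\theta f_h$ the minimizer is $\theta f_h$, so $(\varphi,h+\theta f_h)_*=(\varphi,h)_S$. Both identities follow.
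\end{proof}

Let $\varphi+h$ be the right side of \eqref{update} without the term $\theta f$. The term containing $K-1$ has zero angular mean, so $\av h=\I[\Psi-\varphi]$. Consequently
\begin{equation}\label{step}
\Phi(\varphi)=\varphi+h+\theta f_h,\qquad \E(\varphi+h)=\av\Psi+\K(\Psi-\av\varphi)-\av{\Psi-\av\varphi}=\K\Psi .
\end{equation}

The next lemma uses the conservative form of the residual. Let $\rho_Q\in H^1(\D)$ solve $a(\rho_Q,w)=\int_\D Qw$ for all $w$.

\begin{lemma}\label{lem:cons}
Let $\cP$ be balanced, and let $f$ solve $a(f,w)=\int_\D\Sigma_S\cP[\Psi-\varphi]w$ for all $w$. Then
\begin{equation}\label{cons}
a(f-\rho_Q,w)=\int_\D\cP[\Omega\Psi]\cdot\nabla w-\int_\D\Sigma_A\cP[\Psi]w-\int_{\partial\D}\cP[(\On)\Psi]w .
\end{equation}
For every function $c\in L^2(\D)$,
\begin{equation}\label{fbound}
a(f-\rho_Q,f-\rho_Q)\le\int_\D\Sigma_{tr}\cP[(\Psi-c)^2]+\int_\D\Sigma_A(\cP\Psi)^2+2\int_{\partial\D}\big(\cP[(\On)\Psi]\big)^2 .
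\end{equation}
\end{lemma}

\begin{proof}
Substitute $\Sigma_S(\Psi-\varphi)=Q-\Og\Psi-\Sigma_A\Psi$ and integrate by parts to obtain \eqref{cons}. By \eqref{bal},
$|\cP[\Omega\Psi]|^2=|\cP[\Omega(\Psi-c)]|^2\le\frac13\cP[(\Psi-c)^2]$.
Take $w=f-\rho_Q$ in \eqref{cons} and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[noise of one step]\label{lem:noise}
In the norm $\|\cdot\|_*$, one has $\Var\Phi(\varphi)\le(2+\chi)\,\cE(\varphi)/G$.
\end{lemma}

\begin{proof}
Apply \eqref{id1} to $h-\E h$. The variance of $\Phi(\varphi)$ is the sum of three terms: the variances in $\|\cdot\|_S$ of the two quadrature terms in \eqref{update}, which are orthogonal, and $\theta$ times the variance of $f$ in the norm of $a$. By \eqref{var}, $G$ times the first two terms is at most
\[
\|\Psi-\varphi\|_S^2+\chi\|\Psi-\av\varphi\|_S^2\le(1+\chi)\|\Psi-\varphi\|_S^2+\chi\|\Psi_\perp\|_S^2 .
\]
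For the third we use \eqref{var} and \eqref{fbound} with $c=\av\Psi$. Since $\theta\le1$ and $\theta(1-\bar\mu)\le1$, $G$ times this term is at most $\|\Psi_\perp\|_S^2+2\|\Psi\|_A^2+2\|\Psi\|_\partial^2$. Adding the bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

\begin{lemma}[dissipation]\label{lem:diss}
For every $e\in\cH$, one has $\E\|\M e\|_*^2\le\|e\|_*^2-\frac{1-g^2}5\cE_0(e)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the sweep of $e$ with zero data. Then \eqref{green} becomes
\begin{equation}\label{green0}
\int_\D\Sigma_S(e^2-\Psi^2)=\int_\D\Sigma_S(\Psi-e)^2+2\int_\D\Sigma_A\Psi^2+\int_{\partial\D}|\On|\Psi^2 .
\end{equation}
Since $\Psi$ vanishes on the inflow boundary and $2\cP[(\On)_+]=\cP|\On|$, estimate \eqref{fbound} with $c=\cP\Psi$ gives
\begin{equation}\label{f0}
a(f,f)\le(1-\bar\mu)\int_\D\Sigma_S\cP[(\Psi-\cP\Psi)^2]+\int_\D\Sigma_A\cP[\Psi^2]+\int_{\partial\D}\cP|\On|\;\cP[|\On|\Psi^2].
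\end{equation}

Assume (P1). By \eqref{id2}, $\|e\|_*^2-\|\M e\|_*^2=\|e\|_S^2-\|\I\Psi\|_S^2-a(f,f)$. Integrate \eqref{green0} against $\I$ and use \eqref{f0} with $\cP=\I$. The terms containing $\I[(\Psi-\I\Psi)^2]$ cancel, and $\I|\On|\le3^{-1/2}$ by \eqref{bal}. Thus, almost surely,
\[
\|e\|_*^2-\|\M e\|_*^2\ge\I\Big[\int_\D\Sigma_S(\Psi-e)^2+\int_\D\Sigma_A\Psi^2+(1-3^{-1/2})\int_{\partial\D}|\On|\Psi^2\Big].
\]
Here $e$ does not depend on $\Omega$, so $\|\Psi_\perp\|_S\le\|\Psi-e\|_S$. The expectation of the right side is therefore at least $\frac15\cE_0(e)$.

Assume (P2). By \eqref{step} and \eqref{id2},
\begin{equation}\label{detdec}
\|e\|_*^2-\|\bar\M e\|_*^2=\|e\|_S^2-\|\K\Psi\|_S^2-\theta a(f,f),
\end{equation}
where $f$ corresponds to $\cP=\av\cdot$. We use \eqref{green0}, \eqref{f0}, the identity $\av{|\On|}=\frac12$, and the inequality $\|\Psi\|_S^2-\|\K\Psi\|_S^2\ge(1-g^2)\|\Psi_\perp\|_S^2$. They show that \eqref{detdec} is at least
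\[
\|\Psi-e\|_S^2+\big(1-g^2-\theta(1-\bar\mu)\big)\|\Psi_\perp\|_S^2+(2-\theta)\|\Psi\|_A^2+\big(1-\tfrac\theta2\big)\|\Psi\|_\partial^2\ge\frac{1-g^2}2\cE_0(e).
\]
Finally $\E\|\M e\|_*^2=\|\bar\M e\|_*^2+\Var\M e$, and $\Var\M e\le\frac{1-g^2}4\cE_0(e)$ by Lemma \ref{lem:noise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By \eqref{step}, the affine map $\varphi\mapsto\E\Phi(\varphi)$ is the step \eqref{dsa}. Since $\I_n$ is independent of $\tphi^{(n-1)}$, the first claim follows by induction. Identity \eqref{detdec} holds under both (P1) and (P2). Together with \eqref{green0} and $\|\K\Psi\|_S\ge\|\av\Psi\|_S$, it gives $\|e\|_*^2-\|\bar\M e\|_*^2\le2\cE_0(e)$. Lemma \ref{lem:diss} now yields the first inequality. The second follows from Lemma \ref{lem:diss} and Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}

We have to show that $\cE_0$ controls $\|\cdot\|_*^2$. We begin with three elementary facts about a material $U$. Its boundary is $C^2$, so the inner unit normal extends to a field $\nu\in C^1(\bar U)$ with $|\nu|\le1$.

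First, there is $\ell_0>0$, depending only on the geometry, such that
\begin{equation}\label{cone}
x+t(\nu(x)+z)\in U\qquad\text{for }x\in U,\ |z|\le\tfrac12,\ 0\le t\le\ell_0 .
\end{equation}
We take $\ell_0$ so small that the tubular neighbourhoods of width $2\ell_0$ of the interfaces and of $\partial\D$ are regular and disjoint.

Second, integrating $\Og((\Omega\cdot\nu)u^2)$ over $U$ gives, for fixed $\Omega$ and $0<\eps\le1$,
\begin{equation}\label{trace}
\int_{\partial U}(\On)^2u^2\le C\int_U\big(\eps^{-1}u^2+\eps(\Og u)^2\big).
\end{equation}
By density this holds whenever the right side is finite.

Third, let $L$ be the layer of width $\ell\le\ell_0$ on one side of an interface or of $\partial\D$. Call this surface $\Gamma$ and put $\zeta=(1-\operatorname{dist}(\cdot,\Gamma)/\ell)_+$. Integration along the normals gives, for $d\in H^1(L)$,
\begin{equation}\label{layer}
\ell^{-1}\|\zeta d\|_L^2+\ell\|\nabla(\zeta d)\|_L^2\le C\big(\|d\|_{L^2(\Gamma)}^2+\ell\|\nabla d\|_L^2\big).
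\end{equation}

\begin{lemma}[coercivity]\label{lem:coer}
Assume (M). For every $\varphi\in\cH$ there is $v\in H_0^1(\D)$, constant on each thin material, such that
\begin{equation}\label{coer}
\int_\D(1+\Sigma_T)\av{(\Psi-v)^2}+a(v,v)\le C\cE(\varphi).
\end{equation}
In particular, $\|\varphi\|_*^2\le C\cE(\varphi)$.
\end{lemma}

\begin{proof}
Write $\cE=\cE(\varphi)$ and $p=\av\Psi$.

\emph{Step 1: thick materials.} Let $U$ be thick, $\eps=\eps_U$ and $\ell=\ell_0\eps$. Take a smooth function $\omega\ge0$ with integral one and support in $\{|z|\le\frac12\}$. By \eqref{cone} we may define
\[
v_U(x)=\ell^{-3}\int\omega\Big(\frac{y-x}\ell-\nu(x)\Big)p(y)\,dy,\qquad x\in U .
\]
For each $x$ the kernel has integral one, and its gradient in $x$ is $O(\ell^{-4})$. Therefore
\[
|v_U-p|^2(x)+\ell^2|\nabla v_U|^2(x)\le C\ell^{-3}\int_{|y|\le2\ell,\ [x,x+y]\subset U}|p(x+y)-p(x)|^2dy .
\]
For $y=t\Omega$ we have
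\[
p(x+y)-p(x)=\Psi_\perp(x,\Omega)-\Psi_\perp(x+y,\Omega)+\int_0^t\Og\Psi(x+r\Omega,\Omega)\,dr .
\]
Integrate in $x$ and use polar coordinates for $y$. This gives
$\|v_U-p\|_U^2+\ell^2\|\nabla v_U\|_U^2\le C(\|\Psi_\perp\|_U^2+\ell^2\|\Og\Psi\|_U^2)$.
By \eqref{basic}, and then \eqref{trace} applied to $\Psi-v_U$,
\begin{equation}\label{thick}
\eps^{-1}\|\Psi-v_U\|_U^2+\eps\|\nabla v_U\|_U^2+\int_{\partial U}\av{(\On)^2(\Psi-v_U)^2}\le C\cE .
\end{equation}

\emph{Step 2: thin materials.} Let $U$ be thin. Define $b$ on $\partial U$ to be zero on $\partial\D$, and to be the trace of $v_{U'}$ on an interface with a thick material $U'$. Since $\Psi$ is continuous along almost every line, its traces from the two sides agree. So \eqref{basic} and \eqref{thick} give
\begin{equation}\label{thin}
\|\Og\Psi\|_U^2+\int_{\partial U}\av{(\On)^2(\Psi-b)^2}\le C\cE .
\end{equation}
We claim that there is a constant $v_U$ with
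\begin{equation}\label{const}
\|b-v_U\|_{L^2(\partial U)}^2\le C\cE .
\end{equation}

Say that $x,y\in\partial U$ see each other if the open segment between them lies in $U$ and is transversal to $\partial U$ at both ends. This is an open condition. Such a pair therefore has neighbourhoods $P,P'\subset\partial U$ whose points see each other, with distances and angles bounded below. For $(x,y)\in P\times P'$ and $\Omega=(y-x)/|y-x|$,
\[
b(y)-b(x)=(\Psi-b)(x,\Omega)-(\Psi-b)(y,\Omega)+\int_0^{|y-x|}\Og\Psi(x+r\Omega,\Omega)\,dr .
\]
The maps $(x,y)\mapsto(x,\Omega)$ and $(x,y)\mapsto(y,\Omega)$ are injective, with Jacobians bounded above and below. Hence \eqref{thin} gives $\int_P\int_{P'}|b(x)-b(y)|^2\le C\cE$. So $b$ is within $C\cE^{1/2}$ of a single constant in $L^2(P\cup P')$.

Every $x\in\partial U$ sees some point. Indeed, by Sard's theorem, the map $y\mapsto(y-x)/|y-x|$ from $\partial U\setminus\{x\}$ to $\Sp$ has a regular value that points strictly into $U$ at $x$. The first boundary point in that direction is seen from $x$. By compactness, finitely many of the patches $P$ cover $\partial U$. The constants of overlapping patches differ by at most $C\cE^{1/2}$. This proves \eqref{const} on each connected component of $\partial U$, with one constant per component.

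To compare these constants, split the components into two nonempty families, and take a closest pair of points, one from each family. The segment joining them is normal to $\partial U$ at both ends and meets $\partial U$ nowhere else. It cannot lie outside $\bar U$, because each component of $\R^3\setminus\bar U$ has connected boundary. So the two points see each other. Thus all components are linked by finitely many such pairs, and \eqref{const} follows. If $U=\D_0$, then $b=0$ on $\partial\D$, and we may take $v_U=0$.

\emph{Step 3: gluing.} Assign the value $0$ to the exterior of $\D$. By \eqref{thick}, \eqref{const} and $\av{(\On)^2}=\frac13$, the jump of the functions $v_U$ across each interface, and across $\partial\D$, has squared $L^2$ norm at most $C\cE$.

Let $\Gamma$ be such a surface with a nonzero jump. At least one side is thick. Call it $U$, choosing the side with the smaller $\eps_U$ if both are thick, and call the other side $U'$. Let $R$ be the reflection across $\Gamma$ along the normals, which is a $C^1$ map. In the layer $L\subset U$ of width $\ell=\ell_0\eps_U$, put $d=v_{U'}\circ R-v_U$, and add $\zeta d$ to $v_U$. This removes the jump. Either $v_{U'}$ is constant or $\eps_U\le\eps_{U'}$, so $\ell\|\nabla d\|_L^2\le C\cE$ by \eqref{thick}. The left side of \eqref{layer} is thus at most $C\cE$.

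We obtain $v\in H^1_0(\D)$, constant on the thin materials, with
\begin{equation}\label{glued}
\int_\D D|\nabla v|^2+\sum_{U\ \rm thick}\eps_U^{-1}\|\Psi-v\|_U^2\le C\cE .
\end{equation}

\emph{Step 4: the interior of the thin materials.} Let $u=\Psi-v$. On each chord of $\D$, $u^2$ is bounded by its inflow value plus $2\int|u||\Og u|$. Integrating over all chords gives
\[
\|u\|_2^2\le C\|\Psi\|_\partial^2+C\int_\D\av{|u||\Og u|}.
\]
By \eqref{basic} and \eqref{glued}, the thick materials contribute at most $C\cE$ to the last integral, and the thin ones at most $C\cE^{1/2}\|u\|_2$. Hence $\|u\|_2^2\le C\cE$. With \eqref{glued}, this bounds the first term of \eqref{coer}. Finally $\|v\|_A\le\|\Psi\|_A+\|u\|_A$, which completes \eqref{coer}. The last assertion follows by using this $v$ in \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Lemmas \ref{lem:diss} and \ref{lem:coer} give
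\begin{equation}\label{equiv}
C^{-1}\|e\|_*^2\le\cE_0(e)\le C\|e\|_*^2,\qquad \|\bar\M e\|_*^2\le\E\|\M e\|_*^2\le\lambda^2\|e\|_*^2 .
\end{equation}
So $\E\Phi$ has a unique fixed point. By \eqref{step} and \eqref{id1}, $\varphi$ is a fixed point exactly when $\varphi=\K\Psi$ in $\cH$. Thus \eqref{rte} has a unique solution, and the fixed point is $\phi$.

Two chains driven by the same quadratures have a difference that evolves by $\M$. The transition kernel therefore contracts the Wasserstein-2 distance by the factor $\lambda$. It preserves finite second moments by Lemma \ref{lem:noise}. The laws with finite second moment form a complete space, so there is a unique invariant law among them, and convergence to it has rate $\lambda^n$. Its mean is a fixed point of $\E\Phi$. This proves the first part.

For the exact solution we have $\|\psi-\phi\|_S\le2\|\psi_\perp\|_S$ and $(\psi-\phi,\psi)_S\ge(1-g)\|\psi_\perp\|_S^2$. Averaging \eqref{green} over $\Omega$ and applying Lemma \ref{lem:coer}, we get
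\begin{equation}\label{exact}
\|\phi\|_*^2\le C\cE(\phi)\le C\cB .
\end{equation}
Let $\Phi_n$ be the $n$th step, $\M_n$ its linear part, and $e_n=\tphi^{(n)}-\phi$. Then $e_n=\M_ne_{n-1}+(\Phi_n(\phi)-\phi)$. Minkowski's inequality and \eqref{equiv} give
\begin{equation}\label{rec}
(\E\|e_n\|_*^2)^{1/2}\le\lambda^n\|\phi\|_*+\frac{(\Var\Phi(\phi))^{1/2}}{1-\lambda}.
\end{equation}
With Lemma \ref{lem:noise} and \eqref{exact}, this is the first estimate. By \eqref{equiv} it also implies
\begin{equation}\label{Ebound}
\sup_n\E\,\cE(\tphi^{(n)})\le C\cB .
\end{equation}

Now write $e_k=\bar\M e_{k-1}+\xi_k$. The $\xi_k$ are martingale differences, and $\E\|\xi_k\|_*^2\le C\cB/G$ by Lemma \ref{lem:noise} and \eqref{Ebound}. Summing the recursion gives
\[
\bar\phi_n-\phi=\frac1n\sum_{k=n}^{2n-1}\bar\M^ke_0+\frac1n\sum_{j=1}^{2n-1}\Big(\sum_{k=\max(j,n)}^{2n-1}\bar\M^{k-j}\Big)\xi_j .
\]
The first term has norm at most $\lambda^n\|\phi\|_*$. The operators in parentheses are deterministic and have norm at most $(1-\lambda)^{-1}$. Orthogonality of martingale differences yields the second estimate.
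\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}

In the geometry of Theorem \ref{thm:L2}, the function $v$ of Lemma \ref{lem:coer} belongs to $H^1_0(U)$ for each thick material $U$, and it vanishes elsewhere. Poincar\'e's inequality gives $\eps_U\|v\|_U^2\le Ca(v,v)$, and hence
\begin{equation}\label{poin}
\int_\D\frac{\av{\Psi^2}}{1+\Sigma_T}\le C\cE(\varphi),\qquad\qquad\cB\le C\cB_0 .
\end{equation}
The second inequality follows from the first and \eqref{exact}, since they give $|\int_\D Q\rho|\le C(\cB_0\cB)^{1/2}$. We have not yet used that the thick materials are homogeneous.

For balanced $\cP$, let $u_\cP$ solve \eqref{out} with $\cP$ and $\Psi$ in place of $\I_n$ and $\tpsi^{(n)}$. Put $y_\cP=\cP\Psi+u_\cP-\rho_Q$.

\begin{lemma}[from energy to $L^2$]\label{lem:dual}
Under the assumptions of Theorem \ref{thm:L2}, there is a function $\beta\ge0$ on $\Sp$, independent of $\cP$, such that $\|y_\cP\|_2^2\le\cP\beta$ and $\av\beta\le C\cE(\varphi)$.
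\end{lemma}

\begin{proof}
Write $y=y_\cP$ and $z=u_\cP-\rho_Q$, so that $y=\cP\Psi+z$. Since $3D\Sigma_{tr}=1$ and $\Sigma_{tr}+\bar\mu\Sigma_S=\Sigma_T$, equations \eqref{sweep} and \eqref{bal} give
\[
\cP[\Omega\Psi]+3D\Sigma_S\cP[\Omega(\bar\mu\Psi-\varphi)]=3D\,\cP[\Omega(\Sigma_T\Psi-\Sigma_S\varphi)]=-3D\,\cP[\Omega\,(\Og\Psi)].
\]
Combining this with \eqref{out} and \eqref{cons}, we find
\begin{equation}\label{zeq}
a(z,w)=-\cP\Big[\int_\D3D(\Og\Psi)(\Og w)+\int_\D\Sigma_A\Psi w+\int_{\partial\D}(\On)\Psi w\Big].
\end{equation}
Because $\cP[\Omega]=0$, we may replace $\Og\Psi$ by $\Og\Psi-Q$ here. Taking $w=z$ gives
\[
a(z,z)\le\cP\beta_0,\qquad\beta_0:=\int_\D3D(\Og\Psi-Q)^2+\int_\D\Sigma_A\Psi^2+2\int_{\partial\D}|\On|\Psi^2,
\]
and $\av{\beta_0}\le C\cE(\varphi)$ by \eqref{basic}.

Suppose that $\D_0$ is thin. Then $D\ge1/(6\kappa)$ on $\D_0$, so Friedrichs' inequality gives $\|z\|_{H^1(\D_0)}^2\le Ca(z,z)$. Therefore
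\begin{equation}\label{y0}
\|y\|_{\D_0}^2\le C\,\cP\Big[\beta_0+\int_{\D_0}\Psi^2\Big].
\end{equation}
For each thick material $U$ we also have
\begin{equation}\label{traces}
\|z\|_{L^2(\partial U)}^2\le C\,\cP\beta_0,\qquad\int_{\partial U}\av{(\On)^2\Psi^2}\le C\cE(\varphi).
\end{equation}
These follow by taking traces from $\D_0$, using \eqref{trace} with $\eps=1$, \eqref{basic} and \eqref{poin}. If instead the whole domain is one thick material $U$, then \eqref{traces} follows directly from the definitions of $a$ and $\cE$.

Now fix a thick material $U$, on which $D$ and $\Sigma_A$ are constant. Let $w\in H^2(U)\cap H_0^1(U)$ solve $-D\Delta w+\Sigma_Aw=y$. Testing with $-\Delta w$ gives $D\|\Delta w\|_U\le\|y\|_U$. By $H^2$ regularity of the Dirichlet Laplacian on $C^2$ domains \cite[Theorem 9.15 and Lemma 9.17]{GT},
\begin{equation}\label{H2}
D\|w\|_{H^2(U)}\le C\|y\|_U .
\end{equation}
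Extend $w$ by zero and insert it in \eqref{zeq}. Integrate by parts on both sides, noting that $\nabla w=n\,\partial_nw$ on $\partial U$. The result is
\[
\int_Uzy+\int_{\partial U}Dz\,\partial_nw=\int_U\cP\big[\Psi\,(3D(\Og)^2w-\Sigma_Aw)\big]-3\int_{\partial U}D\,\partial_nw\,\cP[(\On)^2\Psi].
\]
We have $3D(\Og)^2w-\Sigma_Aw=D(3(\Og)^2w-\Delta w)-y$, and $\cP[3(\Og)^2w-\Delta w]=0$ by \eqref{bal}. Hence
\[
\|y\|_U^2=\int_UD\,\cP\big[\Psi_\perp(3(\Og)^2w-\Delta w)\big]-\int_{\partial U}D\,\partial_nw\,\big(z+3\cP[(\On)^2\Psi]\big).
\]
By \eqref{H2}, the trace theorem and \eqref{traces},
\begin{equation}\label{yU}
\|y\|_U^2\le C\,\cP\Big[\beta_0+\int_U\Psi_\perp^2+\int_{\partial U}(\On)^2\Psi^2\Big].
\end{equation}
Let $\beta$ be $C$ times the sum of the brackets in \eqref{y0} and \eqref{yU}. Then $\av\beta\le C\cE(\varphi)$ by \eqref{basic}, \eqref{poin} and \eqref{traces}.
\end{proof}

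\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $T(\varphi)=\rho_Q+y_{\av\cdot}$. This is an affine function of $\varphi$, and $T(\tphi^{(k-1)})$ is the conditional mean of $\tilde\rho^{(k)}$ given the first $k-1$ steps. For the exact solution, $\av{\psi-\phi}=0$ and $\av{\Omega(\bar\mu\psi-\phi)}=0$. So $u_{\av\cdot}=0$ and $T(\phi)=\rho$.

Apply Lemma \ref{lem:dual} with zero data and $\cP=\av\cdot$, and use \eqref{equiv}. This shows that the linear part $T_0$ of $T$ satisfies $\|T_0e\|_2\le C\|e\|_*$. The functions $\xi_k'=\tilde\rho^{(k)}-T(\tphi^{(k-1)})$ are martingale differences. By Lemma \ref{lem:dual}, \eqref{var} and \eqref{Ebound}, they satisfy $\E\|\xi_k'\|_2^2\le C\cB/G$. Since
\[
\bar\rho_n-\rho=T_0(\bar\phi_n-\phi)+\frac1n\sum_{k=n+1}^{2n}\xi_k'
\]
and $\|\E\bar\phi_n-\phi\|_*\le\lambda^n\|\phi\|_*$, both estimates follow from Theorem \ref{thm:erg}, \eqref{exact} and \eqref{poin}.
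\end{proof}

\subsection{Proof of Theorem \ref{thm:34}}

Constants may now depend on $s\in(0,\frac12)$. For a function $F$ on $\Sp$ with values in a Hilbert space, which below is a space of $L^2$ functions of $x$, put
\[
|F|_s^2=\iint\frac{\|F(\Omega)-F(\Omega')\|^2}{|\Omega-\Omega'|^{2+2s}}\,d\Omega\,d\Omega' .
\]
Let $Y=L^2(\R^3;H^s(\Sp))$, with norm $\|F\|_Y^2=\|F\|_2^2+|F|_s^2$. For the rule (S), independence and Jensen's inequality give
\begin{equation}\label{strat}
\Var\I F\le C\sum_{j,R}\iint_{RV_j\times RV_j}\|F(\Omega)-F(\Omega')\|^2\,d\Omega\,d\Omega'\le CG^{-1-s}|F|_s^2,
\end{equation}
where $R$ runs over the $12$ rotations.

We use a theorem of Strichartz \cite{Str}: for $0<s<\frac12$, multiplication by the indicator function of an interval is bounded on $H^s(\R)$, uniformly in the interval. Applying it in each coordinate gives the same statement for discs and half-planes in $\R^2$. By stereographic charts, the indicator functions of spherical caps are uniformly bounded multipliers on $H^s(\Sp)$.

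\begin{lemma}[angular regularity]\label{lem:reg}
Let $\sigma$ be measurable on $\R^3$ with $1\le\sigma\le\kappa^2$. If $F\in Y$, and $u\in L^2$ solves $\Og u+\sigma u=F$, then $\|u\|_Y\le C\|F\|_Y$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}z>0$, let $R_z=(z+\Og)^{-1}$. Its Fourier symbol is $m(k\cdot\Omega)$ with $m(t)=(z+it)^{-1}$. We have
\[
m(k\cdot\Omega)=\int_\R m'(t)\mathbf 1_{\{k\cdot\Omega>t\}}\,dt,\qquad\int_\R|m'|=\frac\pi{\operatorname{Re}z}.
\]
The sets $\{k\cdot\Omega>t\}$ are caps, so $\|R_z\|_{Y\to Y}\le C_1/\operatorname{Re}z$.

Fix $\Lambda=1+2C_1\kappa^2$. Then $\sigma R_\Lambda$ has norm at most $\frac12$ on $Y$. Put $F_1=(1+\sigma R_\Lambda)^{-1}F$ and $h=R_\Lambda F_1$. We have $\|F_1\|_Y\le2\|F\|_Y$ and $(\Lambda+\sigma+\Og)h=F$. Hence $(\sigma+\Og)(u-h)=\Lambda h$, that is,
\begin{equation}\label{duh}
u=h+\Lambda\int_0^\infty e^{-\tau_t}\,h(x-t\Omega,\Omega)\,dt,\qquad\tau_t=\int_0^t\sigma(x-r\Omega)\,dr\in[t,\kappa^2t].
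\end{equation}

For $t>0$ let $V_t=e^{-t/4}h(x-t\Omega,\Omega)$ and $W_t=\tau_tV_t$, and let both vanish for $t<0$. We claim that
\begin{equation}\label{VW}
\int_0^\infty\big(\|V_t\|_Y^2+\|W_t\|_Y^2\big)\,dt\le C\|F\|_Y^2 .
\end{equation}
Take Fourier transforms in $t$, with dual variable $\omega$, and set $z=\frac14+i\omega$. The resolvent identity gives
\[
\hat V=R_zR_\Lambda F_1=\frac{(R_z-R_\Lambda)F_1}{\Lambda-z},\qquad\text{so}\qquad\|\hat V\|_Y\le\frac{C\|F\|_Y}{1+|\omega|}.
\]
Since $(\partial_t+\Og)\tau_t=\sigma$, we have $(\partial_t+\Og+\frac14)W=\sigma V$ with $W_0=0$. Therefore $\hat W=R_z(\sigma\hat V)$ and $\|\hat W\|_Y\le C\|\hat V\|_Y$. Plancherel's theorem proves \eqref{VW}.

Let a prime denote evaluation at $\Omega'$ instead of $\Omega$. Then $|\tau-\tau'||V'|\le|W-W'|+\tau|V-V'|$, and so
\[
|e^{-\tau}V-e^{-\tau'}V'|\le e^{-t}\big(|V-V'|+|\tau-\tau'||V'|\big)\le e^{-t}\big((1+\kappa^2t)|V-V'|+|W-W'|\big).
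\]
The integrand in \eqref{duh} is $e^{t/4}e^{-\tau_t}V_t$. Its norm in $Y$ is thus at most $Ce^{-t/2}(\|V_t\|_Y+\|W_t\|_Y)$. Integrating in $t$ and using \eqref{VW} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:34}]
Assumption (M) holds with one thick material, and \eqref{poin} gives $\cB\le C\eps\|q\|_2^2$.

\emph{Step 1: regularity of the exact solution.} Let $v\in H^1_0(\D)$ be given by Lemma \ref{lem:coer} for $\varphi=\phi$. By \eqref{basic}, \eqref{coer} and \eqref{exact},
\[
\|\psi_\perp\|_2^2+\|\psi-v\|_2^2\le C\eps\cB,\qquad\|\Og\psi\|_2^2+\|\nabla v\|_2^2\le C\cB/\eps .
\]
Since $K$ is Lipschitz, $|\phi|_s\le C\|\psi_\perp\|_2$. The function $u=\psi-v$ has zero inflow and satisfies
\[
\Og u+\Sigma_Tu=F:=\Sigma_S\phi+Q-\Sigma_Tv-\Og v .
\]
The left side shows that $\|F\|_2^2\le C\cB/\eps$. On the right side only $\Sigma_S\phi$ and $\Og v$ depend on $\Omega$, so $|F|_s^2\le C\cB/\eps$ as well.

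Extend $F$ by zero and $\Sigma_T$ by $1/\eps$ outside $\D$. By convexity, the solution on $\R^3$ agrees with $u$ in $\D$. Rescale lengths by $\kappa\eps$ and apply Lemma \ref{lem:reg}. This gives $|u|_s\le C\eps\|F\|_Y$. As $|\psi|_s=|u|_s$, we conclude that
\begin{equation}\label{regpsi}
|\psi|_s^2+|\phi|_s^2+\|\psi_\perp\|_2^2\le C\eps\cB .
\end{equation}

\emph{Step 2: noise at the exact solution.} Put $\delta=\I-\av\cdot$. Multiplication by a Lipschitz function of the direction is bounded on $H^s$. Hence, by \eqref{strat} and \eqref{regpsi}, each of
\begin{equation}\label{four}
\delta[\psi-\phi],\qquad\delta[\psi],\qquad\delta[\Omega\psi_\perp],\qquad\delta\big[(K(\Omega\cdot\Omega')-1)\psi_\perp(\Omega')\big]
\end{equation}
has mean square $L^2$ norm at most $C\eps\cB G^{-1-s}$. By \eqref{update} and \eqref{step}, $\Phi(\phi)-\phi=h+\theta f$ with $f=f_h$, where $h$ is the sum of the first and last functions in \eqref{four}. So $\E\|h\|_S^2\le C\cB G^{-1-s}$.

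To estimate $f$, write $f=f_1+f_2$, where $f_1=\zeta f$ is cut off to the boundary layer of width $\ell_0\eps$, and $f_2\in H_0^1(\D)$. By \eqref{layer},
\[
\eps^{-1}\|f_1\|_2^2+a(f_2,f_2)\le Ca(f,f).
\]
Apply \eqref{cons} with $w=f_2$ for $\cP=\I$ and for $\cP=\av\cdot$, and subtract. This yields
\[
a(f,f)=\int_\D\Sigma_S\,\delta[\psi-\phi]f_1+\int_\D\delta[\Omega\psi_\perp]\cdot\nabla f_2-\int_\D\Sigma_A\,\delta[\psi]f_2 .
\]
Therefore
\[
a(f,f)\le C\eps^{-1}\big(\|\delta[\psi-\phi]\|_2^2+\|\delta[\Omega\psi_\perp]\|_2^2+\|\delta[\psi]\|_2^2\big).
\]
By \eqref{id1} we obtain $\Var\Phi(\phi)\le C\cB G^{-1-s}$. Then \eqref{rec} gives
\[
\E\|e_n\|_*^2\le C(\lambda^{2n}+G^{-1-s})\cB .
\]

\emph{Step 3: the density.} Let $\Psi$ be the sweep of $e_{n-1}$ with zero data. Then
\[
\I_n\tpsi^{(n)}-\rho=\I_n\Psi+(\I_n\psi-\av\psi).
\]
By Jensen's inequality, \eqref{poin} and \eqref{equiv}, $\E\|\I_n\Psi\|_2^2\le\E\|\Psi\|_2^2\le C\eps^{-1}\E\|e_{n-1}\|_*^2$. The last term in the decomposition was bounded in \eqref{four}. Since $\cB\le C\eps\|q\|_2^2$, the theorem follows.
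\end{proof}

\section{Conclusion and discussions}\label{sec:conc}

We have shown that random source iteration can be accelerated by diffusion. With balanced ordinates and a conservative residual, the noise of each step is absorbed by its dissipation. The resulting iteration has no angular bias in the limit. Its convergence rate is independent of the optical thicknesses, even when near-voids and opaque materials are adjacent. This settles the question on DSA raised in \cite{FLT} for the media considered here.

The scope of the results is as follows. As in the analysis of \cite{FLT}, sweeps are exact in space, and here so are the diffusion solves. A fully discrete method needs a diffusion discretization that is consistent with the sweep, and we report no numerical experiments. The constants in Theorems \ref{thm:erg}--\ref{thm:34} are not explicit. They depend on the geometry, and our bounds deteriorate as the kernel becomes strongly forward peaked. Interfaces that touch are covered by Theorem \ref{thm:stab} only. Closed cavities and interfaces between two thick materials are covered by Theorem \ref{thm:erg}, but not by the $L^2$ estimate of Theorem \ref{thm:L2}. It would be interesting to remove this restriction, and to decide whether the order $3/4$ persists in media with several scales.

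\end{document}
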